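# The Durrett–Remenik hydrodynamic limit from one Lipschitz equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durrett and Remenik proved that a system of $N$ branching particles with selection converges to the solution of a nonlocal free boundary problem. We give a short, self-contained proof of their full theorem, including existence, regularity and uniqueness of the solution, and we obtain an $N^{-1/2}$ error bound. The idea is to count the erased particles along with the living ones. This removes the free boundary and leaves the globally Lipschitz equation $\partial_tU=\rho*\min(U,1)$. An independent appendix treats the traveling waves.

## 1. Introduction

### The theorem

Let $\rho$ be a probability density on $\mathbb R$. Let $f_0$ be a probability density that vanishes on $(-\infty,0]$ and is positive, continuous and bounded on $(0,\infty)$. Put $K=\sup f_0$.

Start $N$ particles at independent positions with density $f_0$. Each particle gives birth at rate 1, and the child is displaced from its parent by an independent amount with density $\rho$. After each birth the leftmost of the $N+1$ particles is erased. Let $\nu^N_t$ be the empirical measure of the $N$ living particles. It takes values in the space $\mathcal P$ of probability measures on $\mathbb R$, with the weak topology.

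Write $h_t=h(t,\cdot)$ and $(\rho*h)(x)=\int\rho(x-y)h(y)\,dy$. A *solution of* (FB) is a measurable function $f\ge0$ on $[0,\infty)\times\mathbb R$ with $f(0,\cdot)=f_0$, together with a continuous function $\gamma$ with $\gamma(0)=0$, such that for all $t\ge 0$

$$
\begin{cases}
\partial_tf(t,x)=(\rho*f_t)(x), & x>\gamma(t),\\
f(t,x)=0, & x\le\gamma(t),\\
\int_{\gamma(t)}^\infty f(t,y)\,dy=1.
\end{cases}\tag{FB}
$$

The *tail* of a finite measure $\mu$, or of its density, is the function $x\mapsto\mu((x,\infty))$.

**Theorem 1.**

(i) *Problem (FB) has a unique solution $(f,\gamma)$. The function $\gamma$ is strictly increasing. On $\{x>\gamma(t)\}$, the function $f$ is strictly positive, jointly continuous, and continuously differentiable in $t$.*

(ii) *Let $\nu_t(dx)=f(t,x)\,dx$, and let $F_t$ and $F^N_t$ be the tails of $\nu_t$ and $\nu^N_t$. Then*

$$
\mathbb E\,|F^N(t,x)-F(t,x)|\le\frac{(\frac12+\sqrt t)\,e^t}{\sqrt N}\qquad(t\ge0,\ x\in\mathbb R).\tag{1}
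$$

*For every $T>0$, $\sup_{[0,T]\times\mathbb R}|F^N-F|\to0$ in probability. In particular, $\nu^N$ converges in distribution in $D([0,T],\mathcal P)$ to the continuous deterministic path $\nu$.*

This contains the main theorem of Durrett and Remenik [5, Theorem 1]. They also assume that $\rho$ is symmetric with finite first moment, and that $f_0$ is uniformly continuous on $(0,\infty)$. A uniformly continuous density is bounded, so their hypotheses imply ours.

### Previous proofs

Durrett and Remenik [5] approximate the system by one in which selection occurs only at dyadic times. They control the error by a coupling with three types of particles, construct the boundary by an Arzelà–Ascoli argument, and finish with a tightness argument. Their uniqueness proof had a gap. Atar found and closed it, and the corrected version of [5] cites him for uniqueness.

Atar [1] gives a second proof of the hydrodynamic limit. It works in $\mathbb R^d$ with a general fitness function, for uniformly continuous kernels. His uniqueness argument is a short $L^1$ Gronwall estimate. For existence and convergence, he proves joint tightness of the measure and the boundary. He then sandwiches the system between auxiliary systems with piecewise constant boundaries, and proves continuity with respect to the boundary.

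Both proofs use the law of large numbers of Fournier and Méléard [6] for measure-valued processes.

### What is new

The new ingredient is an exact reduction of both the particle system and (FB) to a single Lipschitz equation with no boundary, equation (2) below. Picard iteration solves this equation, and $\gamma$ is a level curve of the solution. One stability estimate then gives both convergence and uniqueness.

The proof needs no time discretization, coupling, tightness argument or outside limit theorem. Its only probabilistic inputs are the variances of a binomial variable and of a compensated counting process. The bound (1) is not part of the theorems of [1, 5]. The reduction uses the one-dimensional structure, and we do not reprove Atar's multidimensional result.

Tails, and their truncation at dyadic times, already appear in [5]. Combining a martingale bound with Gronwall's inequality is Kurtz's classical method [7].

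## 2. Proof of Theorem 1

Let $F_0$ be the tail of $f_0$. It is positive, $K$-Lipschitz, and equal to 1 on $(-\infty,0]$. By Tonelli's theorem, if a density $h$ has tail $H$, then $\rho*h$ has tail $\rho*H$.

### Step 1. The equation

For measurable $V\ge0$ on $[0,\infty)\times\mathbb R$, set

$$
(\Phi V)(t,x)=F_0(x)+\int_0^t\big(\rho*(V_s\wedge1)\big)(x)\,ds .
$$

Our equation is

$$
U=\Phi U.\tag{2}
$$

Since $v\mapsto v\wedge1$ is 1-Lipschitz,

$$
|\Phi V-\Phi V'|(t,x)\le\int_0^t\big(\rho*|V_s-V'_s|\big)(x)\,ds.\tag{3}
$$

**Lemma.**

(a) *Equation (2) has a continuous solution $U$. Each $U_t$ is nonincreasing, is $Ke^t$-Lipschitz, and tends to 0 at $+\infty$.*

(b) *Let $V\ge0$ be a jointly measurable, possibly random, function with $\mathbb E|V-\Phi V|\le\varepsilon$ at every point of $[0,T]\times\mathbb R$. Then $\mathbb E|V-U|(t,x)\le\varepsilon e^t$ on that set.*

*Proof.* (a) Put $U^{(0)}=0$ and $U^{(n+1)}=\Phi U^{(n)}$. By (3) and induction, $|U^{(n+1)}-U^{(n)}|\le t^n/n!$. So the iterates converge, uniformly on each $[0,T]\times\mathbb R$, to a solution of (2). Continuity and the three listed properties are preserved by $\Phi$ and by uniform limits. For the Lipschitz constant, use $K+\int_0^tKe^s\,ds=Ke^t$.

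(b) Let $d=\mathbb E|V-U|$. On $[0,T]\times\mathbb R$ we have $d\le\varepsilon+\mathbb E|\Phi V-\Phi U|\le\varepsilon+T$. By (3), also $d_t\le\varepsilon+\int_0^t\rho*d_s\,ds$. Iterating $n$ times gives

$$
d(t,x)\le\varepsilon\sum_{k<n}\frac{t^k}{k!}+(\varepsilon+T)\frac{t^n}{n!}.
$$

Let $n\to\infty$. ∎

Define $F=U\wedge1$. Since $U_t\ge F_0$, we have $F_t=1$ on $(-\infty,0]$. By (a), $F_t$ is therefore the tail of a probability measure $\nu_t$ with density at most $Ke^t$. Since $F$ is continuous, $t\mapsto\nu_t$ is weakly continuous. Step 3 will show that these are the $F$ and $\nu$ of the theorem.

### Step 2. Convergence

Let $NU^N(t,x)$ be the number of particles, **living or erased**, that have appeared in $(x,\infty)$ by time $t$, including the initial ones. Then

$$
F^N=U^N\wedge1.\tag{4}
$$

To see this, fix $x$. While fewer than $N$ living particles lie in $(x,\infty)$, the particle erased at the next birth lies in $(-\infty,x]$. So the living count and the total count agree until they reach $N$. From then on, all $N$ living particles lie in $(x,\infty)$.

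A living particle at $y$ has children in $(x,\infty)$ at rate $\int\rho(z)\mathbf 1_{\{y>x-z\}}\,dz$. Summing over living particles, we find that the counting process $t\mapsto N\big(U^N(t,x)-U^N(0,x)\big)$ has intensity $N(\rho*F^N_{t-})(x)\le N$. By (4),

$$
(U^N-\Phi U^N)(t,x)=F^N_0(x)-F_0(x)+N^{-1}M_t,
$$

where $M$ is this counting process minus its compensator. The second moment $\mathbb EM_t^2$ equals the expected compensator, which is at most $Nt$. Also, $NF^N_0(x)$ is binomial with mean $NF_0(x)$ and variance at most $N/4$. Therefore

$$
\mathbb E|U^N-\Phi U^N|\le\frac{\frac12+\sqrt T}{\sqrt N}\qquad\text{on }[0,T]\times\mathbb R .
$$

Since $|F^N-F|\le|U^N-U|$, part (b) of the Lemma with $T=t$ gives (1).

Uniform convergence follows as in the Glivenko–Cantelli theorem. Both $F^N$ and $F$ are nondecreasing in $t$ and nonincreasing in $x$. Give both the values 1 at $x=-\infty$ and 0 at $x=+\infty$. Then $F$ is continuous on the compact set $[0,T]\times[-\infty,\infty]$, because $F_0\le F_t\le F_T$.

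Given $\delta>0$, choose a finite rectangular grid in this set such that $F$ varies by at most $\delta$ on each closed cell. On each cell, $F^N$ lies between its values at two opposite corners. Hence

$$
\sup_{[0,T]\times\mathbb R}|F^N-F|\le\delta+\max_{\text{grid points}}|F^N-F|,
$$

and the last term tends to 0 in probability by (1).

The uniform distance between tails dominates the Lévy metric on $\mathcal P$, and uniform convergence in time implies Skorohod convergence. So $\nu^N\to\nu$ in probability in $D([0,T],\mathcal P)$.

### Step 3. The limit solves (FB)

*The density.* Let $b(t,x)=\int\rho(x-y)\,\nu_t(dy)$. This function is jointly continuous. Indeed, if $\rho$ is replaced in this formula by some $r\in C_c(\mathbb R)$, joint continuity follows from the weak continuity of $\nu$ and the uniform continuity of $r$. The replacement changes $b(t,x)$ by at most $Ke^t\|\rho-r\|_{L^1}$, and $C_c$ is dense in $L^1$.

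Put

$$
u(t,x)=f_0(x)+\int_0^tb(s,x)\,ds.\tag{5}
$$

On $\{x>0\}$, the function $u$ is positive and jointly continuous, and $\partial_tu=b$. Since $b_s$ has tail $\rho*F_s$, equation (2) says that $u_t$ has tail $U_t$.

*The boundary.* It follows that on $[0,\infty)$ the function $U_t$ decreases strictly and continuously from $U(t,0)\ge1$ to 0. Let $\gamma(t)$ be the unique point of $[0,\infty)$ with

$$
U(t,\gamma(t))=1 .
$$

Clearly $\gamma(0)=0$. For $x\ge0$, the sign of $\gamma(t)-x$ is that of $U(t,x)-1$. So the sets $\{t:\gamma(t)>x\}$ and $\{t:\gamma(t)<x\}$ are open, and $\gamma$ is continuous. It is strictly increasing because $\partial_tU=\rho*F_t\ge\rho*F_0>0$.

*The solution.* Define

$$
f(t,x)=u(t,x)\mathbf 1_{\{x>\gamma(t)\}} .
$$

The tail of $f_t$ at $x$ is $U(t,x\vee\gamma(t))=U(t,x)\wedge1=F(t,x)$. Thus $f_t$ is a density of $\nu_t$. In particular it has mass 1, and $b_t=\rho*f_t$. On the relatively open set $\{x>\gamma(t)\}$ we have $f=u$. So (5) gives (FB) and all the regularity stated in (i).

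### Step 4. Uniqueness

Let $(g,\sigma)$ be any solution of (FB). Let $G_t$ be the tail of $g_t$, and put $m(t)=\max_{s\le t}\sigma(s)\ge0$. For $x>m(t)$, the function $g(\cdot,x)$ is differentiable throughout $[0,t]$ with nonnegative derivative. Hence

$$
g(t,x)=f_0(x)+\int_0^t(\rho*g_s)(x)\,ds\qquad(x>m(t)).\tag{6}
$$

Define $V_t=F_0+\int_0^t\rho*G_s\,ds$ on all of $\mathbb R$. This function is nondecreasing in $t$ and nonincreasing in $x$. Integrating (6) in $x$ shows that $G_t=V_t$ on $[m(t),\infty)$.

Choose $\tau\le t$ with $\sigma(\tau)=m(t)$, so that also $m(\tau)=m(t)$. At the point $x=m(t)$,

$$
1=G(\tau,x)=V(\tau,x)\le V(t,x)=G(t,x)\le1 .
$$

Consequently $G_t=1\le V_t$ to the left of $m(t)$, while $V_t=G_t\le1$ to the right. Thus $G=V\wedge1$, which means that $V=\Phi V$. Part (b) of the Lemma with $\varepsilon=0$ gives $V=U$, and so $G=F$.

Now $U(t,m(t))=1$ shows that $m=\gamma$. Since $\gamma$ is strictly increasing, $m(\tau)=m(t)$ forces $\tau=t$, so $\sigma(t)=\gamma(t)$. Finally, $G=F$ gives $\rho*g_s=b_s$. Comparing (6) with (5) shows that $g=f$ at every point. This proves Theorem 1. ∎

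## Appendix. Traveling waves

This appendix is independent of the proof above. It gives a short proof of the other result announced in the abstract of [5], without the theorems of Spitzer [8] used there. It also corrects the accompanying decay estimates.

As in [5], assume now that $\rho$ is symmetric. Assume also that, for some $\Theta\in(0,\infty]$, the transform $\phi(z)=\int e^{zx}\rho(x)\,dx$ converges for $|\operatorname{Re}z|<\Theta$, and that $\phi(\theta)/\theta\to\infty$ as $\theta\uparrow\Theta$.

The strictly convex function $\phi(\theta)/\theta$ attains its minimum $a$ on $(0,\Theta)$ at a point $\lambda^*$. This $a$ is the speed of the branching random walk without selection [2]. For $c\ge a$, let $\lambda\in(0,\lambda^*]$ solve $\phi(\lambda)=c\lambda$.

A *wave* of speed $c>0$ is a probability density $w$, vanishing on $(-\infty,0]$, whose tail $W$ satisfies

$$
c\,w(x)=(\rho*W)(x)\qquad(x>0).\tag{7}
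$$

This is the system (TW) of [5], which describes the solutions $(w(x-ct),ct)$ of (FB).

**Theorem 2.** *A wave of speed $c$ exists if and only if $c\ge a$. It is unique, and it is $C^1$ on $(0,\infty)$. As $x\to\infty$, for some $C=C(c)>0$,*

$$
W(x)\sim Ce^{-\lambda x}\quad\text{if }c>a,\qquad\qquad
\int_0^xe^{\lambda^*y}w(y)\,dy\sim Cx^2\quad\text{if }c=a.
$$

We use two classical facts about the transform $\hat h(z)=\int_0^\infty e^{zx}h(x)\,dx$ of a function $h\ge0$ [9, Chapters II and V].

- **Landau.** If $\beta=\sup\{\theta:\hat h(\theta)<\infty\}$ is finite, then $\hat h$ has no holomorphic extension to a neighborhood of $\beta$.
- **Karamata.** If $\hat h(-s)\sim As^{-2}$ as $s\downarrow0$, with $A>0$, then $\int_0^xh\sim Ax^2/2$ as $x\to\infty$.

The use of Liouville's theorem below is the Wiener–Hopf idea. The use of Landau's theorem follows Diekmann and Kaper [4], and the monotone iteration follows Diekmann [3].

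*Proof.* **Two identities.** Let $w$ be a wave, and put $p=\rho*w$ and $q=\int_0^\infty p$. By (7), $w\le1/c$, so $p$ is continuous. Also by (7), $cw(x)=\int_x^\infty p$ for $x>0$, so $w$ is $C^1$ there.

The tail $W$ never vanishes: at a first zero $x_0$, equation (7) would give $w(x_0)>0$, which is impossible by continuity. Together with the symmetry of $\rho$, this gives

$$
q=\int_0^\infty w(y)\int_{-y}^\infty\rho(z)\,dz\,dy>\tfrac12 .
$$

Set $P(z)=\int_0^\infty e^{zx}p(x)\,dx$ and $H(z)=q+\int_{-\infty}^0e^{zx}p(x)\,dx$. Fubini's theorem gives

$$
cz\,\hat w(z)=P(z)-q,\qquad\qquad\big(\phi(z)-cz\big)\hat w(z)=H(z).\tag{8}
$$

The first identity holds whenever $\hat w(\operatorname{Re}z)<\infty$. The second holds if in addition $0\le\operatorname{Re}z<\Theta$, since then $\phi\hat w=P+H-q$. For $\operatorname{Re}z\ge0$ we have $0<2q-1\le|H(z)|\le1$.

**Uniqueness.** On $\{\operatorname{Re}z\le0\}$ we have $|P(z)|<q$ for $z\ne0$, and $P(z)\to0$ as $|z|\to\infty$ by the Riemann–Lebesgue lemma. Since $\hat w(0)=1$, it follows that on this half-plane $\hat w$ has no zero and $cz\,\hat w(z)\to-q$ at infinity.

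Take two waves of the same speed. Then $\hat w_1/\hat w_2$ is bounded and continuous on the closed left half-plane, and $H_1/H_2$ is bounded and continuous on the closed right half-plane. Both are holomorphic in the interior, and by (8) they agree on the imaginary axis. By Morera's theorem they form a bounded entire function. By Liouville's theorem this function equals its value at 0, which is 1. Hence $w_1=w_2$.

**Necessity of $c\ge a$.** Since $W$ is nonincreasing, $-cW'=\rho*W\ge W/2$ on $(0,\infty)$. So $W$ decays exponentially, and $\beta=\sup\{\theta:\hat w(\theta)<\infty\}$ is positive.

For $0<\theta<\beta\wedge\Theta$ we have $\hat w(\theta)\ge1$, so (8) gives $0<\phi(\theta)-c\theta\le1$. The assumption at $\Theta$ then forces $\beta<\Theta$. By Landau's theorem and (8), $\phi(\beta)=c\beta$. Hence $c\ge a$ and $\beta=\lambda$.

If $c=a$, then $\phi(z)-az$ has a zero of order exactly two at $\lambda^*$. Karamata's theorem, applied to $e^{\lambda^*x}w(x)$, gives the stated asymptotics.

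**Existence for $c>a$.** Let $Lh(x)=c^{-1}\int_x^\infty\rho*h$ and $e_\theta(x)=e^{-\theta x}$. The operator $L$ preserves order, $Le_\lambda=e_\lambda$, and $Le_{\lambda^*}=(a/c)e_{\lambda^*}$. So $\psi=e_\lambda-e_{\lambda^*}$ satisfies $\psi\le1\wedge e_\lambda$ and $L\psi\ge\psi$.

The iterates $W_0=1\wedge e_\lambda$, $W_{n+1}=1\wedge LW_n$ therefore decrease to a nonincreasing function $W$ with

$$
W=1\wedge LW,\qquad\psi\le W\le e_\lambda .
$$

In particular $W>0$, and $LW$ decreases continuously and strictly from $\infty$ to 0. Translate $W$ so that $LW(0)=1$. Then $W$ is the tail of $w=c^{-1}(\rho*W)\mathbf 1_{(0,\infty)}$, so $w$ is a wave. The two bounds give $W(x)\sim Ce^{-\lambda x}$.

**Existence for $c=a$.** The tails $W^c$ of the waves just constructed are $1/a$-Lipschitz. So they converge pointwise, along some sequence $c\downarrow a$, to a nonincreasing function $W$ equal to 1 on $(-\infty,0]$. Passing to the limit in the integrated form of (7) gives

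$$
a\,(1-W(x))=\int_0^x\rho*W\ \ge\ x\,W(+\infty)\qquad(x\ge0).
$$

Thus $W(+\infty)=0$, and $W$ is the tail of a wave of speed $a$. ∎

**Remark.** Theorem 2 contains parts (a) and (d) of [5, Theorem 4], and the divergence statements in parts (b) and (c). It also shows that the upper bounds in those two parts are incorrect as printed. These bounds are $\int e^{\lambda x}w<\infty$ for $c>a$, and $W(x)=O(e^{-\lambda^*x})$ and $\int_0^xe^{\lambda^*y}w=O(x)$ for $c=a$.

For an explicit check, take $\rho(x)=\frac12e^{-|x|}$. Then $\lambda^*=1/\sqrt3$ and $a=3\sqrt3/2$. Substitution in (7) shows that the critical wave has tail

$$
W(x)=\big(1+\lambda^*(1-\lambda^*)x\big)e^{-\lambda^*x}\qquad(x\ge0).
$$
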